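\documentclass[preprint,11pt]{elsarticle}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\def\al{\alpha}
\def\ga{\gamma}
\def\De{\Delta}
\def\la{\lambda}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Hidden chaotic attractors and global stabilization in an impulsive supply and demand system: additive versus affine impulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danca and Fe\v{c}kan reported, on numerical evidence, that periodic additive impulses create hidden chaotic attractors in a one-dimensional supply and demand model. It is proved here that this never happens: for all parameters, impulse sizes and periods, every attractor is self-excited. Affine impulses, in contrast, are proved to create hidden chaotic attractors, for every period $\De\ge2$ and a parameter set of positive measure. At the parameter values of Danca and Fe\v{c}kan, one dissipative affine impulse per period never does so, while two alternating impulses can. A necessary and sufficient condition for the global stabilization of a targeted orbit is also obtained. The same method proves Liz's conjecture on the periodic Ricker equation.
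\end{abstract}

\maketitle

\section{Introduction}

Supply and demand (SD) models with a production lag describe how producers revise the price they expect. With linear demand, S-shaped supply and adaptive expectations, the expected price follows a bimodal map, whose chaotic dynamics was studied by Hommes \cite{Ho} (see also \cite{Z}).

When attractors coexist, it matters whether all of them can be found by starting near the equilibria. An attractor is \emph{hidden} if its basin misses some neighborhood of the equilibria, and \emph{self-excited} otherwise \cite{LK}. Hidden dynamics has been studied in maps designed for that purpose \cite{Ja,ZC}. For economic models, the reports known to us rest on computed basins \cite{DF,DL}.

Pulses applied to the state variable were proposed for chaos control by G\"u\'emez and Mat\'{\i}as \cite{GM}. Affine pulses appear in target-oriented control \cite{DBH}. Danca and Fe\v{c}kan \cite{DF} applied additive pulses to the SD map
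\begin{equation}\label{f}
f(x)=(1-\la)x+\frac{a\la}{b}-\frac{\la}{b}\arctan(\mu x),\qquad a\in\R,\quad b,\mu>0,\quad 0<\la<1.
\end{equation}
They proved that orbits are bounded and that periodic orbits exist; Li--Yorke chaos is treated in \cite{DFP}. For
\begin{equation}\label{par}
a=-1,\qquad b=0.25,\qquad \mu=15,\qquad \la=0.3,
\end{equation}
they concluded from computations that the impulses generate hidden chaotic attractors. They also asked for conditions under which a targeted orbit is stable.

We consider the more general impulsive difference equation
\begin{equation}\label{ide}
x_{n+1}=\begin{cases}f(x_n),& n\notin\{\De,2\De,\dots\},\\
\ka f(x_n)+\ga,& n\in\{\De,2\De,\dots\},\end{cases}
\end{equation}
with period map $F=\ka f^{\De}+\ga$. The additive impulses of \cite{DF} have gain $\ka=1$. Throughout, the system is assumed \emph{dissipative}:
\begin{equation}\label{dis}
0<|\ka|(1-\la)^{\De}<1.
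\end{equation}
For additive impulses this is automatic.

As in \cite{DF}, the \emph{equilibria} are the fixed points of $F$; they form the set $\Fix F$. In the spirit of \cite{Mi}, a compact set $\cA$ is an \emph{attractor} if its basin $\{x:\omega(x)=\cA\}$ has positive Lebesgue measure. We call it \emph{chaotic} if it is a finite union of intervals, absorbs a neighborhood of itself, and supports an ergodic absolutely continuous invariant probability measure with positive Lyapunov exponent. The nonexistence results below concern every $\omega$-limit set, so they do not depend on these conventions.

The closest analytical work concerns global stability. For a unimodal map with negative Schwarzian derivative, a unique locally stable fixed point is globally stable \cite{Al,Si}. Period maps have many critical points, so this theorem does not cover them. Liz \cite{Liz} proved the corresponding statement for the periodic Ricker equation with periods $2$ and $3$, and conjectured it for all periods. Here hidden attractors and failure of global stability are traced to one obstruction, a special kind of $2$-cycle, which can be excluded for all periods at once.

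Section 2 proves that additive impulses, and a large class of affine ones, give no hidden attractors. Section 3 characterizes global stabilization. Section 4 constructs hidden chaotic attractors, and Section 5 concludes.

\section{Analytical study of the impulsed system}

In the variable $y=\mu x$, the map \eqref{f} becomes
\[
g(y)=\al\ph(y)+d,\qquad \ph(y)=y-\beta\arctan y,
\]
where
\[
\al=1-\la,\qquad \beta=\frac{\la\mu}{b(1-\la)},\qquad d=\frac{a\la\mu}{b}.
\]
The impulse keeps its gain, and we keep the letter $F$ for the period map. If $\beta\le1$, then $0\le g'<\al$, and $F$ is a contraction by \eqref{dis}.

Let $\beta>1$. The function $\ph$ is odd, convex on $[0,\infty)$, and satisfies $\ph'<1$. Its critical points are $\pm c$, where $c=\sqrt{\beta-1}$. Put $w=\beta\arctan c-c>0$, and define $\hat c>c$ by $\ph(\hat c)=w$. Then
\begin{equation}\label{chat}
\ph(-c)=\ph(\hat c)=w,\qquad \ph(c)=\ph(-\hat c)=-w,\qquad \hat c=w+\beta\arctan\hat c>2w.
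\end{equation}
For $y\ne\pm c$, the Schwarzian derivative is
\[
S\ph(y)=\frac{\ph'''}{\ph'}-\frac32\Big(\frac{\ph''}{\ph'}\Big)^2=-\frac{2\beta(3y^4+2y^2+c^2)}{(1+y^2)^2(y^2-c^2)^2}<0.
\]
Negativity is preserved under composition, also with affine maps, so $SF<0$ wherever $F'\ne0$. Recall that $Sh<0$ makes $|h'|^{-1/2}$ strictly convex on intervals without critical points.

The first part of the argument is general. Call a nonconstant real analytic self-map $F$ of an open interval $X$ \emph{admissible} if $\Fix F$ is finite and every compact subset of $X$ lies in a compact interval $J$ that is invariant, $F(J)\subset J$. Then $\Fix F\neq\emptyset$, $F(x)>x$ to the left of $\Fix F$, and $F(x)<x$ to its right. The period map of \eqref{ide} is admissible, since $F(y)=\ka\al^\De y+O(1)$.

A \emph{barrier} is a $2$-cycle $\{x,y\}$, $x<y$, such that
\[
F([x,y])=[x,y],\qquad F'(x)F'(y)\ge1.
\]

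We begin with a variant of Coppel's argument \cite{Co}. Let $F$ be admissible, and let $J=[l,r]$, $l<r$, be an invariant interval containing $\Fix F$. Suppose that $\omega(z)\not\subset J$ for some $z$. Take a compact invariant interval $I\supset J\cup\{z\}$ and put $\Lambda=\bigcap_nF^n(I)=[l_0,r_0]$. Then $F(\Lambda)=\Lambda$ and $\Lambda\not\subset J$.

Suppose $r_0>r$, and write $r_0=F(x_0)$ with $x_0\in\Lambda$. The point $x_0$ is not in $J$, by invariance, nor in $(r,r_0]$, where $F(x)<x$. So $l_0\le x_0<l$. Symmetrically, $l_0<l$ gives $l_0=F(y_0)$ with $r<y_0\le r_0$. Thus both $x_0$ and $y_0$ exist, and $(x_0,y_0)$ belongs to
\[
\Sigma=\{(x,y)\in I^2:\ x<l,\ y>r,\ F(x)\ge y,\ F(y)\le x\}.
\]
Invariance of $J$ gives $\overline\Sigma\subset\Sigma\cup\{(l,r)\}$. Choose $(x,y)\in\overline\Sigma$ with $y-x$ minimal.

If $(x,y)=(l,r)$, then $F(l)=r$ and $F(r)=l$. For points $(x_k,y_k)\in\Sigma$ tending to $(l,r)$,
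\[
\frac{F(x_k)-F(l)}{l-x_k}\cdot\frac{F(r)-F(y_k)}{y_k-r}\ge\frac{y_k-r}{l-x_k}\cdot\frac{l-x_k}{y_k-r}=1.
\]
Hence $\{l,r\}$ is a barrier.

If $(x,y)\in\Sigma$, minimality gives $t<F(t)<y$ for $x<t<l$, and $x<F(t)<t$ for $r<t<y$. So $F$ maps the open interval between $x$ and $y$ into itself, and by continuity $F(x)=y$, $F(y)=x$. For $t$ slightly less than $y$ we have $x<F(t)<l$ and $(F(t),t)\notin\Sigma$, which means $F^2(t)<t$. Therefore $(F^2)'(y)\ge1$, and $\{x,y\}$ is a barrier. This proves the following.

\begin{lemma}\label{trap}
If $F$ is admissible and has no barrier, then every nondegenerate compact invariant interval containing $\Fix F$ contains all $\omega$-limit sets.
\end{lemma}

Next let $U$ be a union of small open intervals $U_q\ni q$, $q\in\Fix F$. Each $V_q=\bigcup_{n\ge0}F^n(U_q)$ is an invariant interval, relatively compact in $X$. Let $q<q'$ be consecutive fixed points. If $F(t)>t$ between them, then $\sup V_q$ cannot lie in $(q,q')$, because $\overline{V_q}$ is invariant. So $V_q$ meets $U_{q'}$. If $F(t)<t$ between them, then $V_{q'}$ meets $U_q$. Hence, for every admissible map,
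\begin{equation}\label{V}
V=\bigcup_{n\ge0}F^n(U)\ \text{ is an interval with }\ \Fix F\subset\inte V.
\end{equation}

Assume that there is no barrier, write $\overline V=[l,r]$, and take any $z\in X$. By Lemma \ref{trap}, $\omega(z)\subset[l,r]$. If the orbit of $z$ enters $V$, then $F^n(z)=F^m(u)$ for some $u\in U$ and some $m,n$, so $\omega(u)=\omega(z)$. Otherwise $\omega(z)\subset\{l,r\}$. As $l$ and $r$ are not fixed, $\omega(z)=\{l,r\}$ is a $2$-cycle. Invariance gives $F'(l),F'(r)\le0$, and the cycle is not a barrier, so its multiplier lies in $[0,1)$. It therefore attracts an open subset of $V$, and hence an open subset of $U$.

In particular, the basin $\mathcal B$ of any attractor other than such a $2$-cycle is contained in $\bigcup_{m,n}F^{-n}(F^m(U\cap\mathcal B))$. Images and preimages of null sets under $F$ are null, so $U\cap\mathcal B$ is not null. We have obtained the next result.

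\begin{theorem}\label{self}
Let $F$ be admissible without barriers, and let $U$ be any neighborhood of $\Fix F$. Every $\omega$-limit set of $F$ is the $\omega$-limit set of a point of $U$. The basin of every attractor meets $U$ in a set of positive measure. In particular, no attractor is hidden.
\end{theorem}

It remains to decide when a barrier can exist. Let $F=h_m\circ\dots\circ h_1$ have a barrier $\{x,y\}$. Put $J_0=[x,y]$ and $J_k=h_k(J_{k-1})$. The map $h_m\circ\dots\circ h_{k+1}$ sends $J_k$ onto $J_0$. At the images of $x$ and $y$ in $J_k$, it has nonzero derivative and takes the two extreme values. These images therefore cannot be interior to $J_k$, so they are its two endpoints.

Suppose also that $SF<0$ off the critical points, and that no $h_k$ has a critical point in $\inte J_{k-1}$. Then $F^2$ is an increasing diffeomorphism of $J_0$ with derivative at least $1$ at both ends. Strict convexity of $((F^2)')^{-1/2}$ gives $(F^2)'>1$ inside, contradicting the mean value theorem. Thus:

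\begin{lemma}\label{ends}
Along a barrier, each $h_k$ maps the endpoints of $J_{k-1}$ onto those of $J_k$. If $F$ has negative Schwarzian derivative, some $h_k$ has a critical point in $\inte J_{k-1}$.
\end{lemma}

Now let the period map of \eqref{ide} have a barrier. It is not a contraction, so $\beta>1$. Here $J_k=g^k(J_0)$ for $0\le k\le\De$, and $|J_0|=|\ka||J_\De|$.

Consider one step $J\mapsto g(J)$, with $J=[s,t]$. By Lemma \ref{ends}, the extrema of $\ph$ on $J$ are attained at $s$ and $t$. If $s<-c<t$, then $\ph(s)<w$, so $\ph(t)\ge w$ and $t\ge\hat c$. Symmetrically, $s<c<t$ forces $s\le-\hat c$. Since $\ph'<1$, every step is of one of three types:
\[
\begin{array}{lll}
\text{(I)}& J\subset(-\infty,-c]\ \text{ or }\ J\subset[c,\infty),\quad& |g(J)|<\al|J|;\\[2pt]
\text{(D)}& J\subset[-c,c],& |g(J)|\le2\al w;\\[2pt]
\text{(Z)}& J\supset[-\hat c,\hat c],& |g(J)|<\al|J|.
\end{array}
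\]

There is a step (Z) by Lemma \ref{ends}. There is a step (D), since otherwise $|J_0|<|\ka|\al^\De|J_0|$, contrary to \eqref{dis}. Hence $\De\ge2$. After the first step (D), all lengths up to $|J_\De|$ are at most $2\al w<2\hat c$, so every step (Z) precedes it. Before it the lengths decrease, so $|J_0|\ge2\hat c$. By \eqref{chat},
\[
|\ka|=\frac{|J_0|}{|J_\De|}\ge\frac{\hat c}{\al w}>\frac2\al.
\]

Finally, the image $J'$ of the last step (Z) contains $g([-c,c])$. If $J'\subset[c,\infty)$, then $g(c)\ge c$. The half-line $[c,\infty)$ is then invariant, and no step (D) can follow. The case $J'\subset(-\infty,-c]$ is excluded in the same way. So the next step has type (D), and $g([-c,c])\subset J'\subset[-c,c]$. Together with Theorem \ref{self}, this gives the first main result.

\begin{theorem}\label{main}
Consider \eqref{ide} under \eqref{dis}, and assume at least one of the following:
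\begin{itemize}
\item[(H1)] $|\ka|\le2/(1-\la)$;
\item[(H2)] $\De=1$;
\item[(H3)] $\beta>1$ and $g([-c,c])\not\subset[-c,c]$.
\end{itemize}
Then $F$ has no barrier, and all conclusions of Theorem \ref{self} hold. In particular, additive impulses give no hidden attractor, for any $a,b,\mu,\la,\ga$ and $\De$.
\end{theorem}

\begin{remark}\label{rem}\upshape\
\begin{itemize}
\item[(i)] Theorem \ref{main} disproves Property 4 of \cite{DF} and the analogous claims there for $\De=2,3,11$. The reported coexistence of attractors is not affected, but each basin meets every neighborhood of the equilibria in positive measure.
\item[(ii)] For \eqref{par} one has $\beta=180/7$, $c<5$ and $g(c)<d=-18$. So (H3) holds, and no choice of $\De,\ka,\ga$ satisfying \eqref{dis} gives a hidden attractor.
\item[(iii)] Condition (H3) holds whenever $f$ itself is chaotic. Indeed, $g$ has one fixed point and no barrier. If $[-c,c]$ is invariant, Lemma \ref{trap} places every $\omega$-limit set of $g$ in this interval, where $g$ decreases. Every orbit then tends to the fixed point or to a $2$-cycle.
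\item[(iv)] The conclusion also holds for $x_{n+1}=f(x_n)+\ga_n$ with any periodic sequence $\ga_n$. After a step (D), the lengths stay at most $2\al w$ around the whole period, which excludes a step (Z).
\end{itemize}
\end{remark}

\section{Chaos suppression and targeted stable orbits}

Chaos is suppressed for all initial prices when one periodic orbit attracts every solution. Since $F$ always has a fixed point, such an orbit must be $\De$-periodic.

\begin{theorem}\label{gas}
Let $F$ be admissible, without barriers, and with negative Schwarzian derivative. A fixed point $\xi$ is globally asymptotically stable if and only if it is the only fixed point and $F'(\xi)\ge-1$.

Consequently, under any of (H1)--(H3), the targeted $\De$-periodic sequence
\[
\xi,\ f(\xi),\ \dots,\ f^{\De-1}(\xi),\ \xi,\ \dots
\]
is a globally asymptotically stable orbit of \eqref{ide} if and only if
\begin{equation}\label{target}
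\ga=\xi-\ka f^\De(\xi),\qquad \ka(f^\De)'(\xi)\ge-1,\qquad
\ka\,\frac{f^\De(x)-f^\De(\xi)}{x-\xi}<1\ \text{ for all }x\ne\xi.
\end{equation}
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, by Lemma \ref{trap} it is enough to find arbitrarily small invariant intervals with $\xi$ in their interior. Uniqueness gives $(F(x)-x)(x-\xi)<0$ for $x\ne\xi$, so $F'(\xi)\le1$. If $F'(\xi)>-1$, all small intervals centered at $\xi$ are invariant. If $F'(\xi)=-1$, then
\[
(F^2)'(\xi)=1,\qquad (F^2)''(\xi)=0,\qquad (F^2)'''(\xi)=2SF(\xi)<0.
\]
Thus $\xi<F^2(t)<t$ for $t$ slightly greater than $\xi$, and $[F(t),t]$ is invariant.

In \eqref{target}, the first condition says that $F(\xi)=\xi$. The third is equivalent to uniqueness, because its left side tends to $\ka\al^\De<1$ as $x\to\pm\infty$. When $\beta\le1$ the Schwarzian hypothesis is not needed, since $F$ is a contraction.
\end{proof}

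Two cases illustrate the criterion.

\begin{enumerate}
\item Let $\De=\ka=1$. Uniqueness is automatic, since $f'<1$. If $\la\mu\le b(2-\la)$, every $\ga$ gives global stability. Otherwise, solving $f'(\xi)\ge-1$ shows that the globally stabilizing impulses are exactly those with
\[
\Big|\frac\ga\la+\frac ab\Big|\ge\frac\eta\mu+\frac{\arctan\eta}{b},\qquad \eta=\sqrt{\frac{\la\mu}{b(2-\la)}-1}.
\]
\item Take \eqref{par} with $\De=\ka=1$ and $\ga=0$. Then $g(y)=0.7y-18-18\arctan y$ has its fixed point in $(-2,0)$, where $g'<-2.9$. It is unstable, although Theorems 2 and 3 of \cite{DF} assert stability. The estimate behind them uses $\min\{|k_-|,|k_+|\}$ as a lower bound for $|x|$ on an interval $[k_-,k_+]$, which fails when $k_-<0<k_+$. Theorem \ref{gas} replaces those statements.
\end{enumerate}

The argument also settles the conjecture in \cite{Liz}, of which we know no earlier proof for general periods.

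\begin{corollary}
Let $r_n$ be $m$-periodic with $r_1+\dots+r_m>0$. If the Ricker equation $x_{n+1}=x_ne^{r_n-x_n}$ has only one positive $m$-periodic solution, and this solution is locally asymptotically stable, then it is globally asymptotically stable on $(0,\infty)$.
\end{corollary}

\begin{proof}
Put $h_k(x)=xe^{r_k-x}$ and $F=h_m\circ\dots\circ h_1$. The map $F$ is analytic, and it is positive and bounded on $(0,\infty)$, with $F(0)=0$ and $F'(0)>1$. So it has finitely many positive fixed points, and $[\delta,C]$ is invariant for $C\ge\sup F$ and small $\delta>0$. Hence $F$ is admissible. Also
\[
Sh_k(x)=-\frac{x^2-4x+6}{2(1-x)^2}<0.
\]
The only critical point of $h_k$ is a strict global maximum, so the two conclusions of Lemma \ref{ends} are incompatible. There is no barrier, and Theorem \ref{gas} applies.
\end{proof}

\section{Hidden chaotic attractors under affine impulses}

Outside (H1)--(H3), the coexistence sought in \cite{DF} does occur. With two alternating impulses it occurs for the values \eqref{par} as well.

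\begin{theorem}\label{hidden}
In each of the following settings, there is a parameter set of positive Lebesgue measure on which the system is dissipative and has a hidden chaotic attractor, coexisting with a self-excited stable cycle (possibly of period one).
\begin{itemize}
\item[(a)] The system is \eqref{ide}, with any fixed $\De\ge2$. The parameters are $(a,b,\mu,\la,\ka,\ga)$.
\item[(b)] The map $f$ is fixed, with $\beta\ge9$, as in \eqref{par}. Two impulses $P_i(x)=\ka_ix+\ga_i$ alternate, so that $F=P_2\circ f\circ P_1\circ f$. The parameters are $(\ka_1,\ga_1,\ka_2,\ga_2)$, and dissipativity means $0<|\ka_1\ka_2|(1-\la)^2<1$.
\end{itemize}
\end{theorem}

The proof uses two scales. On the large scale, the period map is close to a chaotic bimodal map. On the small scale, an extra fold traps a neighborhood of all equilibria. Fix $\beta\ge9$ and put
\[
p=\sqrt{\beta/3-1}\in[\sqrt2,c),\qquad\text{so that}\quad \ph'(p)=-2.
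\]

\medskip\noindent\emph{Step 1: a criterion for chaos.}
Say that a real analytic family $R_t$ of maps on $I=[e_1,e_2]$ has property (M) at $t_*$ if the following hold.
\begin{itemize}
\item[(M1)] For $t$ near $t_*$, the map $R_t$ has negative Schwarzian derivative and a single critical point $c\in\inte I$, a nondegenerate maximum independent of $t$. Moreover $R_t(I)\subset\inte I$, $R_t^2(c)<c$, and $R_t(u)>u$ on $[e_1,c]$.
\item[(M2)] For some $N\ge1$, the value $t_*$ is a simple zero of $R_t^N(c)-\zeta(t)$, where $\zeta(t)$ is a repelling fixed point depending analytically on $t$.
\end{itemize}
We claim that $R_t$ then has a chaotic attractor for a set of $t$ of positive measure in every neighborhood of $t_*$. Three known results are used.
\begin{itemize}
\item For a self-map of a compact interval with negative Schwarzian derivative, every nonrepelling cycle attracts a critical point or an endpoint (Singer \cite{Si}; see \cite[Theorem II.6.1]{MS}).
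\item Jakobson's theorem \cite{J}, in the form of Gao and Shen \cite{GS}, gives the following under (M1). Put $D_n=(R_{t_*}^n)'(R_{t_*}(c))$. Suppose that all cycles of $R_{t_*}$ are repelling, that $\sum|D_n|^{-1}<\infty$, and that $D_n^{-1}\partial_tR_t^{n+1}(c)|_{t_*}$ has a nonzero limit. Then $t_*$ is a density point of the Collet--Eckmann parameters, those for which $|(R_t^n)'(R_t(c))|$ grows exponentially.
\item A Collet--Eckmann unimodal map with negative Schwarzian derivative, a nondegenerate critical point and only repelling cycles has an ergodic absolutely continuous invariant probability measure with positive Lyapunov exponent. Its support is a finite union of intervals with endpoints on the critical orbit, and is the $\omega$-limit set of almost every point \cite{NS,Ke,BL}.
\end{itemize}

By (M1), every orbit enters the invariant interval $[R_t^2(c),R_t(c)]$. Singer's theorem on this interval shows that all cycles are repelling, both at $t_*$ and at Collet--Eckmann parameters. By (M2), $|D_n|$ grows geometrically, and
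\[
\lim_{n\to\infty}\frac{\partial_tR_t^{n+1}(c)|_{t_*}}{D_n}=\frac{\partial_t\big(R_t^N(c)-\zeta(t)\big)|_{t_*}}{D_{N-1}}\ne0.
\]
So the last two results apply.

The derivatives $\partial_tR_t^n(c)|_{t_*}$ are unbounded, so no relation $R_t^i(c)=R_t^j(c)$ with $i\ne j$ holds identically. By analyticity, the critical orbit is infinite for all but countably many $t$. In that case each boundary point of the support eventually maps into its interior, so the support absorbs a neighborhood. This proves the claim.

\medskip\noindent\emph{Step 2: the large scale.}
Let
\[
H_K(u)=p+K\big(\ph(u)-\ph(p)\big),\qquad R_K=H_K^2,
\]
and define $\hat p>c$ by $\ph(\hat p)=\ph(p)$. We show that $R_K$ has property (M) at some $K_*\in(1/2,1)$, on a compact interval $I\subset(p,\hat p)$.

In the coordinate $\tau$ given by $u=p+(1+p^2)\tau/p$, the subtraction formula for $\arctan$ turns $H_K$ into $K\Psi$, where
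\[
\Psi(\tau)=\tau-3p\arctan\frac{\tau}{p(1+\tau)},\qquad\tau>-1.
\]
The range $-1<\tau\le0$ corresponds to $-1/p<u\le p$, so $\Psi'<0$ there. Using $p^2\ge2$ and $v-v^3/3\le\arctan v<v$ for $v>0$, we get
\begin{gather*}
\Psi(\tau)>\tau-\frac{3\tau}{1+\tau}\ge2\sqrt3-4>-1\quad(\tau>0),\qquad \Psi(2)>0,\\
\Psi(\tfrac23)\le\tfrac23-\tfrac65+\tfrac{4}{125}<-\tfrac12,\qquad
\Psi(-\tfrac12)\ge-\tfrac12+3-p^{-2}\ge2.
\end{gather*}
Thus $\hat p$ has coordinate $\hat\tau<2$, and $m=\min_{\tau\ge0}\Psi$ lies in $(-1,-1/2)$.

It follows that, for $0<K\le1$, the only critical point of $R_K$ on $[p,\hat p]$ is a nondegenerate maximum at $c$, and $R_K(p)=R_K(\hat p)=p$. The maximum value has coordinate $K\Psi(Km)$. This has positive derivative in $K$, tends to $0$ as $K\to0$, and exceeds $2$ at $K=1$. So there is $K_1\in(0,1)$ with
\begin{equation}\label{full}
R_{K_1}(c)=\hat p,\qquad R_{K_1}^2(c)=p,\qquad \partial_KR_K^2(c)|_{K_1}<0.
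\end{equation}

The map $R_{K_1}$ has a fixed point $\zeta\in(c,\hat p)$, so $p$ is not globally stable for $H_{K_1}$. Since $H_{K_1}$ has the form of $g$ and $H_{K_1}'(p)=-2K_1$, Theorem \ref{gas} gives $K_1>1/2$. Hence $p$ is repelling, and by Singer's theorem so are all cycles of $R_{K_1}$ in $[p,\hat p]$. In particular $\zeta$ is repelling. Also $R_{K_1}(u)>u$ on $(p,c]$, since a first fixed point there would have multiplier in $[0,1]$. Both facts persist on a compact neighborhood of $K_1$ in $(1/2,1)$.

On this neighborhood put $\zeta_0(K)=\zeta(K)$, and let $\zeta_{n+1}(K)\in(p,c)$ be the preimage of $\zeta_n(K)$ under $R_K$. Then $\zeta_n$ decreases to $p$, uniformly by Dini's theorem. Differentiation gives
\[
R_K'(\zeta_{n+1})\,\zeta_{n+1}'=\zeta_n'-(\partial_KR_K)(\zeta_{n+1}).
\]
The coefficient on the left tends uniformly to $4K^2>1$, and the last term tends uniformly to $0$. So $\zeta_n'\to0$ uniformly.

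By \eqref{full}, for large $n$ the function $R_K^2(c)-\zeta_n(K)$ has a simple zero $K_*<K_1$ close to $K_1$. Since $(R_K^n)'(\zeta_n)\ne0$, (M2) holds with $N=n+2$. Choosing $e_2\in(R_{K_*}(c),\hat p)$ and $e_1\in(p,R_{K_*}(e_2))$ gives (M1).

\medskip\noindent\emph{Step 3: the small scale.}
Put $s=2K_*\in(1,2)$ and $E_\theta(y)=\theta-s\ph(y)$. We find $\theta$ and a compact interval $T$ with
\begin{equation}\label{T}
E_\theta(T)\cup\Fix E_\theta\cup[-c,c]\subset\inte T,
\end{equation}
such that one of the following holds:
\begin{itemize}
\item[(1)] $E_\theta(-c)=-c$;
\item[(2)] $E_\theta(-c)<-c$, $E_\theta(c)>c$, and $c$ lies on a cycle that avoids $(-c,c)$.
\end{itemize}

Since $c>2$, we have $w>1+c^2-c>c$. With \eqref{chat}, this gives $c<sw<\hat c$. Let $y_n(\theta)=E_\theta^n(c)$, so that $y_1=\theta+sw$. Then $y_2(0)=-s\ph(sw)>-sw>-\hat c$, while $y_2(\theta)=(1-s)\theta+O(1)$. Let $\theta_1$ be the first positive parameter with $y_2=-\hat c$.

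By \eqref{chat}, $E_\theta\le y_1$ on $[-\hat c,\infty)$ and $E_\theta\ge y_1$ on $(-\infty,-\hat c]$. For $0\le\theta<\theta_1$, both $E_\theta(y_1)$ and the local minimum $E_\theta(-c)=\theta-sw$ exceed $-\hat c$. So \eqref{T} holds for each such $\theta$, with $T=[-\hat c,y_1+\delta]$ and small $\delta>0$.

If $\theta_1>sw-c$, then $\theta=sw-c$ gives (1). Suppose $\theta_1\le sw-c$. Then both inequalities in (2) hold on $[0,\theta_1)$. Put $z_n=(-1)^{n+1}y_n$. At $\theta_1$ the orbit alternates between $y_1$ and $-\hat c$, so $z_n(\theta_1)>c$ for all $n\ge1$. The same cannot hold at $\theta=0$. Otherwise convexity of $\ph$ on $[0,\hat c]$ would give, inductively,
\[
z_{n+1}=s\ph(z_n)\le\frac{sw}{\hat c}\,z_n,
\]
and hence $z_n\to0$.

Let $n\ge1$ be the least index for which $z_n\le c$ somewhere on $[0,\theta_1]$, and let $\theta'<\theta_1$ be the largest parameter where this occurs. Then $z_n(\theta')=c$. If $n$ is odd, $\theta'$ gives (2). If $n$ is even, then $y_{n+1}(\theta')=E_{\theta'}(-c)<-c$ and $y_{n+1}(\theta_1)>c$. A parameter in $(\theta',\theta_1)$ with $y_{n+1}=c$ then gives (2). We fix $\theta$ and $T$ accordingly.

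\medskip\noindent\emph{Step 4: joining the scales.}
For small $\ep>0$ and $K$ near $K_*$, define
\[
M(v)=p+\ep v,\qquad L(v)=\theta+\frac K\ep\big(v-\ph(p)\big),\qquad \rho=M\circ\ph,\qquad \chi_k=\rho^k\circ M^{-k},
\]
and
\[
G=\chi_{\De-2}\circ L\circ\ph\circ\rho,\qquad \widehat G=\rho\circ\chi_{\De-2}\circ L\circ\ph.
\]

In setting (a), take $\la=1-\ep$, $\mu=1$, $b=\la/(\beta\ep)$ and $a=pb/\la$, so that $g=\rho$. Use the impulse $P=M^{2-\De}\circ L\circ M^{-1}$. Its gain satisfies $\ka\al^\De=K<1$, and
\[
G=g^{\De-2}\circ P\circ g^2,\qquad \widehat G=g^{\De-1}\circ P\circ g.
\]
In setting (b), take $\De=2$ and define the affine impulses, in the variable $y$, by $P_1\circ g=M\circ\ph$ and $P_2\circ g=L\circ\ph$. Then $\ka_1\ka_2\al^2=K<1$ and $F=G$.

In both settings, $F$, $G$ and $\widehat G$ are period maps of one system, read at possibly different phases. The transition maps between phases are analytic and nonconstant, and they carry orbits to orbits. So equilibria, stable cycles and chaotic attractors correspond, and being hidden does not depend on the phase.

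The map $\chi_k$ is the composition of the maps
\[
M^j\circ\ph\circ M^{-j}(u)=u-\ep^j\beta\arctan\frac{u-M^j(0)}{\ep^j},\qquad j=1,\dots,k,
\]
and $M^j(0)\to p$ as $\ep\to0$. Therefore $\chi_k(u)=u+O(\ep)$ uniformly on $\R$, and $\chi_k$ tends to the identity with all derivatives on compact subsets of $\R\setminus\{p\}$.

On the large scale,
\[
\widehat G(u)=\chi_{\De-1}\big(H_K(u)+\ep\theta\big).
\]
The compact sets $H_{K_*}(I)$ and $R_{K_*}(I)$ avoid $p$. Hence $\widehat G^2\to R_K$ with all derivatives in $(u,K)$, for $u\in I$ and $K$ near $K_*$. Also $\widehat G'(c)=0$, and $\widehat G$ has negative Schwarzian derivative. So for small $\ep$, the family $\widehat G^2$ has property (M) on $I$ at a parameter $K_\ep$, with $K_\ep\to K_*$.

On the small scale,
\[
G(y)=\chi_{\De-2}\Big(\theta+K\,\frac{\ph(p+\ep\ph(y))-\ph(p)}{\ep}\Big).
\]
As $(\ep,K)\to(0,K_*)$, this tends to $E_\theta$ uniformly on bounded sets, and in $C^1$ near each $y$ with $E_\theta(y)\ne p$. In particular $G(T)\subset\inte T$.

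If $G(y)=y$ and $u=\rho(y)$, then $\widehat G(u)=u$. Since $H_K'<K$,
\[
(1-K)|u-p|\le|u-H_K(u)|=O(\ep).
\]
So $\ph(y)=(u-p)/\ep$ is uniformly bounded, and so is $y$. The fixed points of $G$ therefore approach $\Fix E_\theta$, and \eqref{T} gives $\Fix G\subset\inte T$. Thus $T$ is a compact invariant neighborhood of all equilibria.

By Step 1, for a set of $K$ of positive measure near $K_\ep$, the map $\widehat G$ has a chaotic attractor in $I\cup\widehat G(I)$. This union stays a fixed distance from $p$, whereas $\rho(T)$ lies within $O(\ep)$ of $p$. The corresponding attractor of $G$ is therefore disjoint from $T$. No orbit starting in $T$ approaches it, so it is hidden.

The superstable cycle of Step 3 avoids $p\in(-c,c)$, so it persists as a stable cycle of $G$. In case (1) it is an equilibrium. In case (2) its basin contains $c$. Moreover, $G(-c)<-c$, $G(c)>c$ and $G(T)\subset\inte T$ give equilibria on both sides of $[-c,c]$. By \eqref{V}, every neighborhood of $\Fix G$ has an iterate containing $c$, so the cycle is self-excited.

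Finally, fix a small $\ep$. As $K$ varies, only the impulse parameters change, and they move along a straight line. Property (M) persists on all nearby parallel lines, by the implicit function theorem. Dissipativity, the stable cycle, and the strict inclusions and inequalities used above also persist. The Collet--Eckmann parameters with infinite critical orbit form a Borel set, so Step 1 and Fubini's theorem give positive measure in the full parameter space. This proves Theorem \ref{hidden}. \qed

\section{Conclusion}

Periodic additive impulses cannot create a hidden attractor in the SD model. Every long-term regime can be reached from arbitrarily near the equilibria, and the impulses that globally stabilize a targeted orbit are exactly those in \eqref{target}.

Under a single dissipative affine impulse per period, a hidden attractor requires $\De\ge2$, a gain with $|\ka|>2/(1-\la)$, and a market that is not chaotic without the impulses. Within that range, hidden chaotic attractors occur with positive probability for every $\De\ge2$. For the values \eqref{par}, one impulse per period is never enough, and two are.

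The gains used in Theorem \ref{hidden} are large, and the bound $2/(1-\la)$ is not claimed to be optimal. Finding the smallest gain that produces a hidden attractor remains open.

\end{document}
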